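# On the Exact Robustness of Attitude Observers on the Special Orthogonal Group $SO(3)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berkane and Tayebi solved the error dynamics of the nonlinear complementary filter on $SO(3)$ for perfect measurements, and derived local robustness estimates. We solve these dynamics for arbitrary measurement errors and all initial conditions, and determine the robustness of the filter exactly. For every positive bound on the gyro error and every bounded class of attitude or vector errors, the worst asymptotic error over almost all initial conditions equals the worst error of a perfectly initialized filter. For gyro errors bounded by $\delta$ and vector errors bounded by $\kappa$ in the weighted norm, this value is $\arcsin(\delta/\lambda+\kappa/\sqrt{2\lambda})$ if the argument is at most one, and $\pi$ otherwise. Here $\lambda$ is the slowest rate of the linearized filter. We then treat two filters with state-dependent gains under gyro errors. The same principle holds for them under additional conditions, and a counterexample shows that it does not hold unconditionally.

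## I. Introduction

The complementary filter of Mahony, Hamel and Pflimlin [2] fuses gyro readings with attitude or vector measurements directly on $SO(3)$. With perfect measurements, it converges from almost every initial estimate. This has been extended to persistently exciting reference vectors [3], and recently to certain scalar measurements [4]. Berkane and Tayebi [1] showed that the error-free dynamics are linear in Rodrigues parameters, which gives their explicit solution. They also proved local input-to-state stability (ISS) for this filter and for two variants with state-dependent gains. For the constant-gain filter, their admissible gyro error tends to zero as the ball of initial errors fills $SO(3)$. Their analysis of attitude errors is of first order and is restricted to errors about the current error axis.

Two approaches to almost global robustness are available. Vasconcelos, Rantzer, Silvestre and Oliveira [5] combined Lyapunov and density functions for an isotropic weighting matrix and gyro errors. Their theorem, as presented in [6], gives in our notation the bound $\arcsin(\delta/\lambda)$ for $\delta<\sqrt3\lambda/2$. The theorem of Angeli and Praly [7], which is used in observer cascades such as [8], concerns sufficiently small perturbations of autonomous systems with finitely many equilibria. It therefore requires constant weights with distinct eigenvalues. To our knowledge, the exact margin has not been determined, even in the isotropic case.

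This paper extends the explicit solution of [1] to arbitrary errors (Theorem 1). Our main result is that a bound below $180^\circ$ for the perfectly initialized filter holds asymptotically for all initial errors outside a projective plane (Theorem 2). No smallness or spectral condition is needed. This yields the optimal bounds over the whole range of error levels (Theorem 3). The state-dependent gains are treated in Theorem 4 and Proposition 1.

Several tools are classical. The quaternion form of the trace potential is Davenport's (see [9]). The reduction of such gradient flows to linear equations appears in [10]–[12]. Invariant cones and their contraction go back to Birkhoff [13], and are standard for bilinear control systems [14]. Cone fields for nonlinear systems are discussed in [15]. The main new step is Lemma 2, which obtains contraction from the gyro input even when the cones are not mapped strictly into one another.

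## II. Background and preliminaries

We write $[a]_\times b=a\times b$. For $B\in\mathbb R^{3\times3}$, define $\psi(B)$ and $\bar B$ by
$$[\psi(B)]_\times=\tfrac12(B-B^\top),\qquad \bar B=\tfrac12\operatorname{tr}(B)I-\tfrac14(B+B^\top).$$
Then $\operatorname{tr}(B[a]_\times)=-2\psi(B)^\top a$ and $\psi(ab^\top)=\frac12b\times a$. The angle of a rotation is $\theta(R)\in[0,\pi]$, and $\Pi=\{R:\theta(R)=\pi\}$. "Almost every" refers to Haar measure.

Elements $x=(x_0,x_v)$ of $\mathbb R^4$ are quaternions, with unit $\mathbf 1=(1,0)$ and with $\mathbb R^3$ as the pure quaternions. For $w\in\mathbb R^3$, the map $L_wx=wx$ is skew-symmetric and $\|wx\|=\|w\|\|x\|$. For $x\ne0$ and $q=x/\|x\|$, put
$$\mathcal R(x)=I+2q_0[q_v]_\times+2[q_v]_\times^2 .$$
The angle of this rotation satisfies $\cos(\theta/2)=|q_0|$. The map $\mathcal R$ sends each hyperplane to a translate $R_*\Pi$, which is a projective plane and has measure zero.

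The dual of a cone $K$ is $K^*=\{p:\langle p,x\rangle\ge0\ \forall x\in K\}$. The letters $c,C$ denote positive constants that may change from line to line.

## III. The attitude estimation problem

The attitude obeys $\dot R=R[\omega]_\times$, and the gyro provides $\omega_y=\omega+n_\omega$. We also measure either $R_y=NR$ with $N\in SO(3)$, or vectors $b_i=R^\top(r_i+n_i)$ with known $r_i$. All errors are measurable functions of time and do not depend on the estimate. The filters of [1] are
$$\dot{\hat R}=\hat R[\omega_y]_\times+k\,[\psi(M\hat R^\top)]_\times\hat R .$$
For attitude measurements, $M=AR_y$ with $A=A^\top$. For vector measurements, $M=\sum\rho_ir_ib_i^\top$ with $\rho_i>0$, and we set $A=\sum\rho_ir_ir_i^\top$. Unless stated otherwise, $A$ is constant and $\lambda:=\lambda_{\min}(\bar A)>0$.

Let $\tilde R=R\hat R^\top$ and $\theta=\theta(\tilde R)$. The gains are
$$\text{Filter I: }k=1,\qquad \text{Filter II: }k=(\epsilon+\cos^2\tfrac\theta2)^{-1/2},\qquad \text{Filter III: }k=(\epsilon+\cos^2\tfrac\theta2)^{-1},$$
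with $\epsilon>0$. For Filters II and III we consider gyro errors only. With $w=Rn_\omega$ and $B=MR^\top$, the error dynamics are
$$\dot{\tilde R}=-[w]_\times\tilde R-k\,\tilde R[\psi(B\tilde R)]_\times. \tag{1}$$
Perfect measurements correspond to $w=0$ and $B=A$. Let $u$ be the axis of $\tilde R$ and put $\lambda_u=u^\top\bar Au\ge\lambda$. For $0<\theta<\pi$,
$$\dot\theta=-u^\top\big(w+k\psi(B\tilde R)\big),\qquad u^\top\psi(A\tilde R)=\lambda_u\sin\theta. \tag{2}$$

**Definition 1.** Fix $\delta\ge0$ and a bounded set $\mathcal B$ of matrices containing $A$. A signal $(B,w)$ is *admissible* if $B(t)\in\mathcal B$ and $\|w(t)\|\le\delta$ for all $t$. Taking suprema over admissible signals, put
$$\Gamma_0=\sup_{(B,w)}\ \sup_{t\ge0}\ \theta(t)\Big|_{\tilde R(0)=I},\qquad \Gamma_\infty=\sup_{(B,w)}\ \operatorname*{ess\,sup}_{\tilde R(0)}\ \limsup_{t\to\infty}\theta(t).$$

Thus $\Gamma_\infty$ is the optimal almost global ISS bound.

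**Lemma 1.** *For each filter there is an admissible signal such that $\limsup\theta(t)\ge\Gamma_0$ for almost every $\tilde R(0)$. In particular, $\Gamma_\infty\ge\Gamma_0$.*

*Proof.* For each $j\geq1$, some admissible signal of finite duration steers a neighborhood $U_j$ of $I$ into $\{\theta>\Gamma_0-1/j\}$. By (2), the error-free flow drives every point outside $\Pi$ to $I$. Concatenate the signals. Before the $j$th one, insert an error-free interval so long that all initial conditions, except a set of measure at most $2^{-j}$, have been brought into $U_j$. The Borel–Cantelli lemma gives the claim. ∎

## IV. Explicit solution in the presence of measurement errors

Define the symmetric matrix
$$D(B)=\begin{bmatrix}0&\frac12\psi(B)^\top\\ \frac12\psi(B)&\bar B\end{bmatrix}.$$

**Theorem 1.** *Consider Filter I with locally integrable $B$ and $w$. Let $\Phi(t,s)$ be the transition matrix of*
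$$\dot x=-\big(D(B(t))+\tfrac12L_{w(t)}\big)x. \tag{3}$$
*For every initial error $\tilde R(0)=\mathcal R(x(0))$, one has $\tilde R(t)=\mathcal R(\Phi(t,0)x(0))$ for all $t\ge0$.*

*Proof.* For a unit quaternion $q$, expansion gives $\operatorname{tr}(B\mathcal R(q))=\operatorname{tr}B-4q^\top D(B)q$. Differentiate along $\dot q=\frac12qa$ with $a\in\mathbb R^3$. This yields $\langle Dq,qa\rangle=\frac12\psi(B\mathcal R(q))^\top a$. The map $a\mapsto qa$ is an isometry onto $q^\perp$, so
$$\tfrac12\,q\,\psi(B\mathcal R(q))=Dq-(q^\top Dq)q.$$
The lift of (1) is therefore $\dot q=-Dq-\frac12wq+(q^\top Dq)q$. This is the equation satisfied by $x/\|x\|$. ∎

The Rodrigues vector $\mathcal Z=x_v/x_0$ satisfies
$$\dot{\mathcal Z}=-\bar B\mathcal Z-\tfrac12(\psi(B)+w)-\tfrac12w\times\mathcal Z+\tfrac12\big((\psi(B)-w)^\top\mathcal Z\big)\mathcal Z. \tag{4}$$
For $B=A$ and $w=0$, this gives the formula $\mathcal Z(t)=e^{-\bar At}\mathcal Z(0)$ of [1, Theorem 1]. Unlike (4), the linear equation (3) remains valid when the error crosses $\Pi$.

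## V. Robustness analysis for the constant-gain filter

### A. Arbitrary measurement errors

Let $\mathcal W_\delta$ be the set of measurable signals with $\|w(t)\|\le\delta$ for all $t$.

**Theorem 2.** *Consider Filter I with any bounded measurable $B(\cdot)$, and let $\delta>0$ and $\Gamma<\pi$. Suppose that, for every $w\in\mathcal W_\delta$, the solution starting at $I$ satisfies $\theta(t)\le\Gamma$ for all $t\geq 0$. Then, for every $w\in\mathcal W_\delta$, there is $R_*\in SO(3)$ with the following properties.*

- *Every solution starting outside $R_*\Pi$ satisfies $\limsup_{t\to\infty}\theta(t)\le\Gamma$.*
- *Any two such solutions converge to each other. The convergence is exponential if $\sup_t\|w(t)\|<\delta$.*

The endpoint $\|w\|\equiv\delta$ is included, although the convergence need not be exponential there.

To prepare the proof, write $\Phi^w$ for the transition matrix of (3). Let $K_t$ be the closed convex cone generated by $\{\Phi^w(t,0)\mathbf 1:w\in\mathcal W_\delta\}$. Concatenation of signals gives $\Phi^w(t,s)K_s\subset K_t$. The hypothesis and continuity in time give
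$$K_t\subset\{x:x_0\ge\cos(\Gamma/2)\|x\|\}. \tag{5}$$
Moreover, $K_1$ has interior points. Indeed, let $\tilde R_0$ be the solution from $I$ with $w=0$. Then $e^{t[a]_\times}\tilde R_0(t)$ solves (1) on $[0,1]$ for some $w=O(\|a\|)$.

**Lemma 2.** *Let $w\in\mathcal W_\delta$ and $\Psi=\Phi^w(n+1,n)$. For all unit vectors $a,b\in K_n$ and $p,p'\in K_{n+1}^*$,*
$$\langle p,\Psi b\rangle+\langle p',\Psi a\rangle\le C\big(\langle p,\Psi a\rangle+\langle p',\Psi b\rangle\big). \tag{6}$$
*If $\sup_t\|w(t)\|<\delta$, then also $\langle p,\Psi a\rangle\ge c$. The constants do not depend on $n$ or on the vectors.*

*Proof.* See Appendix A. ∎

*Proof of Theorem 2.* Fix $w$ and a solution $x^*$ of (3) with $x^*(1)\in\operatorname{int}K_1$. Then $x^*(t)\in\operatorname{int}K_t$ for all $t\ge1$. Given any other solution $x$, define for integers $n\ge1$
$$\alpha_n=\max\{\alpha:x(n)-\alpha x^*(n)\in K_n\},\qquad \beta_n=\min\{\beta:\beta x^*(n)-x(n)\in K_n\}.$$
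These numbers are finite, and $\alpha_n\le\alpha_{n+1}\le\beta_{n+1}\le\beta_n$. Put $d_n=\beta_n-\alpha_n$. The vectors
$$a_n=x(n)-\alpha_nx^*(n),\qquad b_n=\beta_nx^*(n)-x(n)$$
lie on $\partial K_n$. By (5),
$$d_n\|x^*(n)\|\le\|a_n\|+\|b_n\|\le Cd_n\|x^*(n)\|. \tag{7}$$
We may assume that $a_n,b_n\neq0$, since otherwise $x$ is a multiple of $x^*$.

Choose unit vectors $p,p'\in K_{n+1}^*$ orthogonal to $a_{n+1}$ and $b_{n+1}$, respectively. With $\pi_p=\langle p,x^*(n+1)\rangle>0$,
$$\langle p,\Psi a_n\rangle=(\alpha_{n+1}-\alpha_n)\pi_p\le(d_n-d_{n+1})\pi_p,\qquad \langle p,\Psi b_n\rangle=(\beta_n-\alpha_{n+1})\pi_p\ge d_{n+1}\pi_p. \tag{8}$$
The same inequalities hold for $p'$, with $a_n$ and $b_n$ interchanged. Applying (6) to $a_n/\|a_n\|$ and $b_n/\|b_n\|$ gives
$$d_{n+1}\min(\|a_n\|,\|b_n\|)\le C(d_n-d_{n+1})\max(\|a_n\|,\|b_n\|). \tag{9}$$

We deduce that $\min(\|a_n\|,\|b_n\|)=o(\|x^*(n)\|)$. If $d_n\to0$, this follows from (7). Otherwise it follows from (7) and (9), because $d_n-d_{n+1}\to0$. Hence
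$$x(n)=\gamma_nx^*(n)+o(\|x^*(n)\|),\qquad\gamma_n\in\{\alpha_n,\beta_n\}.$$
Transition matrices over times of length at most one, and their inverses, are uniformly bounded. Therefore $\gamma_{n+1}-\gamma_n\to0$. The sequence $\gamma_n$ has at most two accumulation points, so it converges. Denoting its limit by $\ell(x(0))$, we obtain
$$x(t)=\ell(x(0))\,x^*(t)+o(\|x^*(t)\|).$$
The functional $\ell$ is linear and $\ell(x^*(0))=1$. Let $R_*\Pi$ be the image of $\ker\ell$. Every solution starting outside this set approaches $\mathcal R(x^*(t))$, whose angle is at most $\Gamma$ for $t\ge1$ by (5).

Finally, suppose $\sup\|w\|<\delta$. The second assertion of Lemma 2 and (8) give $(d_n-d_{n+1})\|x^*(n+1)\|\ge c\max(\|a_n\|,\|b_n\|)$. By (7), $d_n$ decays geometrically, and the convergence is exponential. ∎

**Corollary 1.** *For Filter I, $\Gamma_\infty=\Gamma_0$ for every $\delta>0$ and every bounded set $\mathcal B\ni A$.*

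*Proof.* Lemma 1 gives $\Gamma_\infty\geq\Gamma_0$. If $\Gamma_0<\pi$, apply Theorem 2 to each admissible $B(\cdot)$. ∎

### B. Optimal bounds for gyro, vector and attitude errors

**Theorem 3.** *Consider Filter I with $\|n_\omega(t)\|\le\delta$, where $\delta>0$.*

*(a) Suppose the vector errors satisfy $\sum\rho_i\|n_i(t)\|^2\le\kappa^2$, and put $\varrho=\delta/\lambda+\kappa/\sqrt{2\lambda}$. Then*
$$\Gamma_\infty=\begin{cases}\arcsin\varrho,&\varrho\le1,\\ \pi,&\varrho>1.\end{cases}$$
*For $\kappa=0$, this holds for every symmetric $A$ with $\bar A>0$.*

*(b) Suppose $A=\lambda I$ and the attitude errors satisfy $\theta(N(t))\le\nu\le\pi/2$, with arbitrary axes. Then*
$$\Gamma_\infty=\begin{cases}\nu+\arcsin(\delta/\lambda),&\delta\le\lambda\cos\nu,\\ \pi,&\delta>\lambda\cos\nu.\end{cases}$$

*Whenever $\Gamma_\infty<\pi$, the conclusions of Theorem 2 hold with $\Gamma=\Gamma_\infty$.*

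*Proof.* By Corollary 1, it suffices to compute $\Gamma_0$.

(a) We have $\psi(B\tilde R)=\psi(A\tilde R)+\frac12\sum\rho_i(\tilde R^\top n_i)\times r_i$ and $\sum\rho_i\|u\times r_i\|^2=2\lambda_u$. The Cauchy–Schwarz inequality and (2) give
$$\dot\theta\le-\lambda_u\sin\theta+\delta+\kappa\sqrt{\lambda_u/2}\le\lambda_u(\varrho-\sin\theta).$$
Thus $\Gamma_0\le\arcsin\varrho$ when $\varrho\le1$.

For the reverse inequality, take a unit vector $u$ with $\bar Au=\lambda u$. Let $\vartheta$ solve $\dot\vartheta=\lambda(\varrho-\sin\vartheta)$ with $\vartheta(0)=0$, and choose
$$w=-\delta u,\qquad n_i=\frac{\kappa}{\sqrt{2\lambda}}\,e^{\vartheta[u]_\times}(u\times r_i).$$
This signal is admissible. Since $\sum\rho_i(u\times r_i)\times r_i=-2\lambda u$, the solution from $I$ is $e^{\vartheta[u]_\times}$. Its angle tends to $\arcsin\varrho$ if $\varrho\le1$, and reaches $\pi$ if $\varrho>1$.

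(b) Let $N$ have angle $\phi$, and let $\tau\in[-1,1]$ be the inner product of its axis with $u$. Quaternion multiplication gives
$$u^\top\psi(N\tilde R)=2\big(\cos\tfrac\phi2\cos\tfrac\theta2-\tau\sin\tfrac\phi2\sin\tfrac\theta2\big)\big(\cos\tfrac\phi2\sin\tfrac\theta2+\tau\sin\tfrac\phi2\cos\tfrac\theta2\big).$$
This is concave in $\tau$ and equals $\sin(\theta\pm\phi)$ at $\tau=\pm1$. Hence
$$\dot\theta\le\delta-\lambda\min_{|\phi|\le\nu}\sin(\theta+\phi),$$
and equality is achieved by errors about one fixed axis. If $\delta\le\lambda\cos\nu$, the first zero of the right side is $\nu+\arcsin(\delta/\lambda)$. Otherwise the right side is positive on $[0,\pi]$. ∎

The exact gyro margin of Filter I is therefore $\lambda$, for every weighting matrix. For the weights used in the simulations of [1], $\lambda=(3-\sqrt{11/3})/4\approx0.271$. With $\delta=0.05$ and $\kappa=0.1$, the optimal bound is then about $18.7^\circ$.

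Theorem 2 can be applied from any initial time, so the bounds on the errors need only hold eventually. In particular, the trajectory of [1, Proposition 1], which a vanishing disturbance drives toward $\Pi$, starts on the exceptional plane.

The assumption $\delta>0$ in Corollary 1 is necessary. For $\delta=0$ and $\kappa^2=2\lambda$, the computation above gives $\Gamma_0=\pi/2$. With $u$ as in the proof, however, the errors $n_i=(u^\top r_i)u-r_i$ make $B$ a positive multiple of $uu^\top$. Errors about $u$ are then never corrected, and $\Gamma_\infty=\pi$.

### C. Time-varying reference vectors

**Corollary 2.** *Let $A(t)$ be bounded and symmetric, and suppose that $\dot{\mathcal Z}=-\bar A(t)\mathcal Z$ is uniformly exponentially stable. There are $c_0,C_0>0$ with the following property. If $\|w(t)\|\le\mu$ and $\|B(t)-A(t)\|\le\mu$, where $0<\mu\le c_0$, then the conclusions of Theorem 2 hold with $\Gamma=C_0\mu$, with exponential convergence.*

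*Proof.* For $w\in\mathcal W_{2\mu}$, equation (4) reads $\dot{\mathcal Z}=-\bar A(t)\mathcal Z+O(\mu(1+\|\mathcal Z\|^2))$. For small $\mu$, variation of constants shows that the solution from $0$ satisfies $\|\mathcal Z\|\le C\mu$. Apply Theorem 2 with $\delta=2\mu$. ∎

The hypothesis holds when $\bar A(t)\ge0$ and $\int_t^{t+T}\bar A\ge cI$ for some $T$ and all $t$. This gives almost global ISS under persistent excitation, including the case of a single moving reference vector.

## VI. Robustness analysis for the state-dependent-gain filters

Now let $\mathcal B=\{A\}$. The function $\lambda k\sin\theta$ is unimodal on $[0,\pi]$, with maximum
$$\delta^*=2\lambda(\sqrt{1+\epsilon}-\sqrt\epsilon)\quad\text{(Filter II)},\qquad \delta^*=\frac{\lambda}{\sqrt{\epsilon(1+\epsilon)}}\quad\text{(Filter III)}.$$
For $0<\delta<\delta^*$, let $\theta_-<\theta_+$ be the roots of $\lambda k\sin\theta=\delta$. By (2), $\dot\theta\le\delta-\lambda k\sin\theta$, with equality along the slowest axis for a suitable constant $w$. Hence $\Gamma_0=\theta_-$. For $\delta>\delta^*$, the same argument and Lemma 1 give $\Gamma_\infty=\Gamma_0=\pi$.

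**Theorem 4.** *Let $0<\delta<\delta^*$. Then $\Gamma_\infty=\Gamma_0=\theta_-$ in each of the following cases.*

1. *Filter II or III, with $A=\lambda I$ and any $\epsilon>0$.*
2. *Filter III, with any $A$ and $\epsilon\le\epsilon_0$, where $\epsilon_0>0$ is an absolute constant.*
3. *Filter II, with any $A$, $\delta\le\vartheta\delta^*$ and $\epsilon\le\epsilon_0(\vartheta)$, where $\vartheta<1$ is arbitrary.*

In the third case, one cannot take $\vartheta=1$.

**Proposition 1.** *For Filter II and every sufficiently small $\epsilon$, there are $A>0$, $\delta<\delta^*$ and a periodic $w\in\mathcal W_\delta$ for which (1) has an exponentially stable periodic solution in $\{\theta>\theta_-\}$. Consequently, $\Gamma_\infty>\Gamma_0$.*

*Proof.* See Appendix D. ∎

These filters do not reduce to (3), so we replace the convex cones by a field of cones. Rescale time so that $\lambda=1$, and write $\bar A=I+S$. Near $\Pi$, write the error quaternion as $(\sin\xi,\ \cos\xi\,u)$, so that $\theta=\pi-2|\xi|$. Put
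$$y=\tan\xi,\qquad v=w/2,\qquad s=u^\top Su,\qquad F=k\sin\xi\cos\xi .$$
The computation in Theorem 1, with $D$ multiplied by $k$, gives
$$\dot\xi=(1+s)F+v^\top u,\qquad \dot u=-k(Su-su)-y\big(v-(v^\top u)u\big)-v\times u. \tag{10}$$
The region $\theta\ge\theta_+$ is a slab $|\xi|\le\xi_+$ on which $F$ is increasing. Call a solution *trapped* if it stays in this slab for all time.

Let $m(\xi)$ be a positive even $C^1$ function on the slab, and let a prime denote $d/d\xi$. Put $P=m'/m$ and $m_1=m+(1+y^2)/m$. For $\|v\|\le\delta/2$ and $\chi\perp u$ with $r=\|\chi\|\le1$, define
$$\begin{aligned}\mathcal I&=F'+PF+(P-yr^2)v^\top u+m_1v^\top\chi,\\ \mathcal J&=(F'+PF-kr^2)s+k\chi^\top S\chi+(2Fm+k'/m)u^\top S\chi .\end{aligned}$$
Finally, let $\beta$ be the maximum of $\delta\sqrt{1+y^2}/k$ on the slab.

**Lemma 3.** *Suppose that $\int_{-\xi_+}^{\xi_+}m\,d\xi\le\pi/2$, or that $S=0$ and this integral is less than $\pi$. Suppose also that $\mathcal I+\mathcal J\ge c>0$ whenever $|u^\top S\chi|\le6\beta$. Then, for each $w\in\mathcal W_\delta$, the initial conditions of trapped solutions have measure zero.*

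*Proof.* See Appendix B. ∎

*Proof of Theorem 4.* Every solution that is not trapped satisfies $\limsup\theta\le\theta_-$, by the inequality $\dot\theta\le\delta-\lambda k\sin\theta$. Appendix C constructs, in each case, a function $m$ satisfying Lemma 3. Hence $\Gamma_\infty\le\theta_-$, and Lemma 1 gives equality. ∎

## VII. Conclusion

For the constant-gain complementary filter, we solved the error dynamics under arbitrary measurement errors. We showed that its almost global robustness coincides with its robustness at perfect initialization, and computed the optimal bounds and margins.

For state-dependent gains, the results are less complete. The exact margin is obtained for isotropic weights, and for Filter III with arbitrary weights when $\epsilon$ is small. The constant $\epsilon_0$ supplied by our proof is very small, and we do not know whether Filter III needs this restriction. For Filter II with arbitrary weights, the margin is obtained asymptotically as $\epsilon\to0$, and the identity $\Gamma_\infty=\Gamma_0$ can fail just below $\delta^*$. As in [1], gyro-bias adaptation is not considered.

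## Appendix A. Proof of Lemma 2

On $[n,n+1]$, let $a(t)=\Phi^w(t,n)a$ and $p(t)=\Phi^w(n+1,t)^\top p$, and define $b(t)$ and $p'(t)$ likewise. Their norms lie between $c$ and $C$. A hat denotes normalization. The pairing $\langle p(t),a(t)\rangle$ is constant, equal to $\varepsilon=\langle p,\Psi a\rangle\ge0$.

Put $\bar w=w/\delta$ and $r_{pa}=\hat p-\bar w\hat a$. We first prove that
$$\int_n^{n+1}\|r_{pa}\|^2dt\le C\langle p,\Psi a\rangle. \tag{11}$$
Decompose the unit quaternion $\hat p\hat a^{-1}$ as $\hat\varepsilon+j$, with $j\in\mathbb R^3$. Then
$$0\le\hat\varepsilon=\langle\hat p,\hat a\rangle\le C\varepsilon,\qquad \|j\|^2=1-\hat\varepsilon^2,\qquad \langle\hat p,v\hat a\rangle=j^\top v\quad(v\in\mathbb R^3).$$
For $s\in[0,1]$, the signal $w_s=w+s\delta(j-\bar w)$ has norm at most $\delta$. Let $Y=\int\|j-\bar w\|^2dt$. Invariance of the cones and two applications of variation of constants give
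$$0\le\langle p,\Phi^{w_s}(n+1,n)a\rangle\le\varepsilon-\frac{s\delta}2\int\|p(t)\|\|a(t)\|\,j^\top(j-\bar w)\,dt+Cs^2Y.$$
Since $\|\bar w\|\le1$, we have $2j^\top(j-\bar w)\ge\|j-\bar w\|^2-\hat\varepsilon^2$. Thus $0\le C\varepsilon-csY+Cs^2Y$. A small fixed $s$ gives $Y\le C\varepsilon$. Now (11) follows from $\|r_{pa}\|^2=\hat\varepsilon^2+\|j-\bar w\|^2$.

Since $\|r_{pa}\|\ge1-\|\bar w\|$, inequality (11) proves the second assertion of the lemma.

For the first assertion, note that (11) applies equally to the pairs $(p,b)$ and $(p',b)$. Skew-symmetry of $L_{\bar w}$ gives
$$\langle\hat p-\hat p',\hat b-\hat a\rangle=\langle r_{pa}-r_{p'b},\hat b-\hat a\rangle. \tag{12}$$
Also $\bar w(\hat b-\hat a)=r_{pa}-r_{pb}$, so
$$\|\hat b-\hat a\|\le\|\bar w(\hat b-\hat a)\|+2(1-\|\bar w\|)\le3\|r_{pa}\|+\|r_{pb}\|.$$
Let $U$ be the left side of (6), and let $V$ be the bracket on its right side. Integrating (12) and using (11) and Cauchy–Schwarz gives $U\le CV+C\sqrt{V(V+U)}$. Hence $U\le CV$. ∎

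## Appendix B. Proof of Lemma 3

*Step 1: the axis localizes.* Let $\Delta_1,\Delta_2\ge0$ be the consecutive gaps between the eigenvalues of $S$. Write $S=\Delta_1E_1+\Delta_2E_2$, where $E_j$ projects onto the eigenvectors above the $j$th gap. Define $\phi_j\in[0,\pi/2]$ by $\sin\phi_j=\|E_ju\|$.

Along a trapped solution, the terms of $\dot u$ containing $v$ have norm at most $k\beta/2$. Hence, for $0<\phi_j<\pi/2$,
$$\dot\phi_j\le-k\Delta_j\sin\phi_j\cos\phi_j+k\beta/2 .$$
The interval $\{\Delta_j\sin\phi_j\cos\phi_j\ge\beta\}$ can thus be crossed only downward, and in finite time. If it is empty, then $\Delta_j<2\beta$. In either case, one of the two bounds
$$\Delta_j\|E_ju\|\le2\beta,\qquad \Delta_j\|(I-E_j)u\|\le2\beta$$
holds for all large $t$. So there are an integer $T$ and $\bar s\in\{0,\Delta_1,\Delta_2,\Delta_1+\Delta_2\}$ such that
$$\|(S-\bar sI)u(t)\|\le4\beta\qquad(t\ge T). \tag{13}$$
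There are countably many pairs $(T,\bar s)$, so we fix one.

*Step 2: a quadratic form grows.* Let $(\eta,\zeta)$ be a variation of $(\xi,u)$. Linearizing (10) gives
$$\begin{aligned}\dot\eta&=(1+s)F'\eta+2Fu^\top S\zeta+v^\top\zeta,\\ \zeta^\top\dot\zeta&=-k'\eta\,u^\top S\zeta-k(\zeta^\top S\zeta-s\|\zeta\|^2)-(1+y^2)\eta\,v^\top\zeta+y(v^\top u)\|\zeta\|^2 .\end{aligned}\tag{14}$$
For $Q=m^2\eta^2-\|\zeta\|^2$ and $\zeta=m\eta\chi$, these equations give
$$\dot Q=2m^2\eta^2(\mathcal I+\mathcal J).$$
In the coordinate $\rho=\int_0^\xi m$, the form $Q$ is the product metric $d\rho^2-\|du\|^2$.

*Step 3: two solutions separate.* Take two trapped solutions satisfying (13), and put
$$\mathcal D=(\rho_1-\rho_2)^2-\operatorname{dist}_{\mathbb S^2}(u_1,u_2)^2 .$$
While $\mathcal D>0$, join them by the geodesic of the product metric, parametrized on $[0,1]$. Its spherical part is shorter than $\pi$, and its tangent has $\|\chi\|<1$.

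If $S\ne0$, the spherical part has length at most $\pi/2$. Each of its points is then a nonnegative combination of $u_1$ and $u_2$ with coefficients summing to at most $\sqrt2$. By (13), $|u^\top S\chi|=|\chi^\top(S-\bar sI)u|\le6\beta$ along it.

By the first variation formula for the energy, $\dot{\mathcal D}$ is the integral of $\dot Q$ along this geodesic. Hence $\dot{\mathcal D}\ge2c(\rho_1-\rho_2)^2\ge2c\mathcal D$. Since $\mathcal D$ is bounded, $\mathcal D(T)>0$ is impossible.

At time $T$, the closed set of states under consideration therefore meets each segment $\{u=\text{const}\}$ in at most one point. It has measure zero by Fubini's theorem. So does its preimage under the flow. ∎

## Appendix C. Construction of the cone fields

By symmetry, assume $\xi\ge0$. Since $\chi\perp u$,
$$\mathcal I\ge F'+PF-\|v\|\sqrt{(P-yr^2)^2+r^2m_1^2}. \tag{15}$$
In each case we choose $\mu\in(0,1)$ and write $y=\sqrt\mu\,z$ and $Z=z^2$.

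**Case 1.** Here $\mathcal J=0$. Take $\mu=\epsilon/(1+\epsilon)$ for Filter III, and the square root of this number for Filter II. Then $F$ attains its maximum $F_*=\delta^*/2$ at $z=1$. Let $k_*$ be the gain there. Put
$$H=1-Z,\qquad m=(1+y^2)/\sqrt H .$$
The integral of $m$ over the slab is less than $\pi\sqrt\mu$. The radicand in (15) is convex in $r^2$, and $m_1\ge2$. Therefore $\mathcal I\ge2(F_*-\delta/2)>0$ follows from the two inequalities
$$F'+PF\ge F_*P,\qquad F'+PF\ge F_*\sqrt{(P-y)^2+m_1^2}. \tag{16}$$

The first inequality is equivalent to
$$F_z\ge(F_*-F)\Big(\frac{2\mu z}{1+\mu Z}+\frac zH\Big),$$
and the last factor is at most $1/(1-z)$. For both filters, $F=F_*\cos\varphi$ with $\tan\varphi=c_1(1/z-z)$. Here $c_1=1/2$ for Filter III and $c_1=\sqrt\mu/(1+\mu)\le1/2$ for Filter II. Thus $\cos\varphi\ge2z/(1+Z)$, and
$$(1-z)\frac{F_z}{F_*}=\sin^2\varphi\cos\varphi\,\frac{1+Z}{z(1+z)}\ge\sin^2\varphi\ge1-\cos\varphi .$$
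This proves the first inequality.

For the second, direct calculation gives
$$H(F'+PF)=k+Hzk_z,\qquad H(P-y)=\frac{(1+\mu)z}{\sqrt\mu},\qquad Hm_1=\sqrt H(1+\mu Z+H).$$
Also $F_*=k_*\sqrt\mu/(1+\mu)$. With $\mathcal L=(k+Hzk_z)/k_*\ge0$, the inequality becomes
$$\mathcal L^2\ge1-(1-\mu)HW,\qquad W=Z+\frac{(1-\mu)(1+\mu Z)H}{(1+\mu)^2}. \tag{17}$$

For Filter III, $k/k_*=2(1+\mu Z)/((1+\mu)(1+Z))$. Hence
$$\mathcal L=1-\frac{(1-\mu)Hg}{1+\mu},\qquad g=\frac{3Z-1}{(1+Z)^2}.$$
It suffices to show that $2g\le(1+\mu)W$. For $Z\le\frac12$, we have $2g\le Z\le W$. For $Z\ge\frac12$,
$$2g\le\min\{1,3Z-1\}\le(1+\mu)Z+(1-2\mu)H\le(1+\mu)W .$$

For Filter II, $(k/k_*)^2=(1+\mu Z)/(\mu+Z)$. With $\varsigma=(1+\mu)Z/(\mu+Z)\in[0,1]$,
$$\mathcal L^2=1+(1-\mu)H\Big[\frac{(1-\varsigma)^2}{\mu+Z}-\frac{\varsigma^2}{1+\mu Z}\Big].$$
It suffices to show that $\varsigma^2\le W$. We have
$$\varsigma^2-Z=\frac{\varsigma H}{(1+\mu)^2}\Big[1+\mu-\frac{\mu(1+\mu)^2}{\mu+Z}\Big].$$
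Since $(1+\mu)^2/(\mu+Z)\ge2+\mu-Z$, the last bracket is at most $(1-\mu)(1+\mu Z)$. This proves (17).

**Scaling for Cases 2 and 3.** Take $\mu=\epsilon/(1+\epsilon)$, and rescale time so that $k(0)=1$. Write
$$F=\sqrt\mu\,\bar F,\qquad v=\sqrt\mu\,\bar v,\qquad m=M/\sqrt\mu,\qquad P=p/\sqrt\mu .$$
We choose $M=(z/\bar F)\hat M$ and put $\tilde p=(1+\mu Z)\hat M_z/\hat M\geq0$. Then $F'+PF=k+\tilde p\bar F$. With $M_1=M+\mu(1+\mu Z)/M$, we obtain
$$\begin{aligned}\mathcal I&\ge F'+p\bar F-\|\bar v\|\sqrt{(p-\mu zr^2)^2+r^2M_1^2},\\ \mathcal J&\ge\tilde p\bar Fs+k\chi^\top S\chi-\big|2\bar FM+\sqrt\mu\,k'/M\big|\,|u^\top S\chi| .\end{aligned}\tag{18}$$
In both cases below, $\beta=O(\sqrt\mu)$ and $M\to0$ uniformly as $\mu\to0$. The integral condition of Lemma 3 therefore holds for small $\mu$. None of the constants depends on $S$.

**Case 2.** Here
$$k=\frac{1+\mu Z}{1+Z}\in[\tfrac12,1],\qquad \bar F=\frac z{1+Z},\qquad \|\bar v\|\le\tfrac12 .$$
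The quantity $h=1-z$ is bounded away from zero on the slab. Define $\hat M$ by
$$\hat M(0)=\mu^{1/7},\qquad \tilde p=\frac z{8(h+\mu)} .$$
Then $p=2zk+\tilde p$ and $\mu^{1/7}\le M\le3\mu^{1/56}$. For small $\mu$, also $M_1\le2M$.

We have $F'\ge h/(1+Z)$, $\frac12-\bar F=h^2/(2(1+Z))$ and $hp\le5/8$. Hence $F'-(\frac12-\bar F)p\ge h/3$. Since $p-\mu zr^2\ge\tilde p$, inequality (18) gives
$$\mathcal I\ge h/3+\mu zr^2/2-\min\{M,\ r^2M^2/\tilde p\}.$$
For $z\le\frac12$, use the first entry of the minimum. For $z\ge\frac12$, use the second, together with $1/\tilde p\le16(h+\mu)$. In both ranges, $\mathcal I\ge h/4$ for small $\mu$.

The coefficient of $|u^\top S\chi|$ in (18) is at most $4\bar F/M$. We distinguish two ranges.

- If $h+\mu\le M^2/64$, then $k\tilde p\ge4\bar F/M^2$. Since $(u^\top S\chi)^2\le s\,\chi^\top S\chi$, it follows that $\mathcal J\ge0$.
- Otherwise $h\ge M^2/128$ for small $\mu$. Then $\mathcal J\ge-C\sqrt\mu/M\ge-h/8$, because $M^3\ge\mu^{3/7}$.

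Thus $\mathcal I+\mathcal J\ge h/8$ once $\mu$ is below an absolute constant.

**Case 3.** Here
$$k^2=\frac{1+\mu Z}{1+Z},\qquad \bar F=\frac z{\sqrt{(1+Z)(1+\mu Z)}},\qquad \|\bar v\|\le\vartheta .$$
For small $\mu$, the variable $z$ is bounded on the slab by a constant depending only on $\vartheta$. Take $\hat M=\mu^{1/4}$. Then $\tilde p=0$ and $p\to z/(1+Z)$ uniformly. By (18),
$$\mathcal I\ge k-\vartheta p-o(1)\ge\frac{1-\vartheta}{\sqrt{1+Z}}-o(1),\qquad \mathcal J\ge-O(\mu^{1/4}).$$
Lemma 3 applies for small $\mu$. ∎

## Appendix D. Proof of Proposition 1

Put $\mu=\epsilon^{1/4}$ and $\bar A=I+\mu^2S_0$, where $S_0=\operatorname{diag}(0,\frac32,3)$. The corresponding $A$ is positive definite for small $\mu$. We prescribe a smooth periodic curve
$$\xi=\mu\gamma(\tau),\qquad u=u(\tau),\qquad\tau=\mu t,\qquad 0<\gamma<1,$$
and solve (10) for $v$. The maximum of $F$ occurs at $\xi=\mu+O(\mu^3)$. For small $\mu$, the curve therefore lies in $\{\theta>\theta_-\}$ for every $\delta<\delta^*$.

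Write $s_0=u^\top S_0u$, $g=S_0u-s_0u$ and $b=u_\tau+g/\gamma$.

*Size of the disturbance.* We have $F=1-\frac{\mu^2}2(\gamma^2+\gamma^{-2})+O(\mu^4)$ and $\delta^*/2=1-\mu^2+O(\mu^4)$. Equation (10) gives
$$v^\top u=-1+\mu^2\big[\gamma_\tau+\tfrac12(\gamma^2+\gamma^{-2})-s_0\big]+O(\mu^4),\qquad v-(v^\top u)u=\mu\,b\times u+O(\mu^2).$$
Hence $\max\|w\|<\delta^*$ for small $\mu$, provided that
$$2\gamma_\tau+(\gamma^{-1}-\gamma)^2>2s_0+\|b\|^2. \tag{19}$$

*Floquet multipliers.* The linearization of (10) along the curve is
$$\dot\eta=\mu\big[(\gamma^{-3}-\gamma)\eta+(b\times u)^\top\zeta\big]+O(\mu^2),\qquad \dot\zeta=\gamma^{-2}\eta\,g+u\times\zeta+O(\mu).$$
The remainders are linear in $(\eta,\zeta)$. Use a periodic orthonormal frame of $u^\perp$. The leading matrix has simple eigenvalues $0,\pm i$, with right null vector $(1,\gamma^{-2}u\times g)$ and constant left null vector $(1,0)$.

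A smooth periodic change of variables diagonalizes the system up to $O(\mu^2)$. The diagonal entry belonging to the eigenvalue $0$ is $\mu\alpha_1$, where
$$\alpha_1=\gamma^{-3}-\gamma-\gamma^{-2}b^\top g .$$
The trace of the linearization is $\mu(\alpha_1+\alpha_2)+O(\mu^2)$, where
$$\alpha_2=-2\gamma-(\tfrac92-3s_0)/\gamma+\gamma^{-2}b^\top g .$$
The leading eigenvalues are imaginary, so the remainder changes the monodromy matrix by $O(\mu)$. By Liouville's formula, the moduli of the multipliers tend to $\exp\oint\alpha_1d\tau$ and, twice, to $\exp\frac12\oint\alpha_2d\tau$.

It remains to find a loop satisfying (19) for which both integrals are negative. A piecewise smooth loop suffices. Indeed, (19) is strict and convex in the velocities, so it survives mollification, and the integrals converge.

*The loop.* Let $e_1,e_2,e_3$ be the standard basis. Take parameters $0<\gamma_1<\frac1{10}<\gamma_2<1$, $0<\beta_0<1$ and $T>0$.

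1. At $\gamma=\frac1{10}$, move $u$ with unit speed along the great arcs $e_1\to e_2\to e_3$. Here $\|g\|\le\frac34$, so $\|b\|\le8.5$.
2. At $u=e_3$, decrease $\gamma$ to $\gamma_1$ with $\gamma_\tau=-\gamma^{-2}/4$.
3. At $\gamma=\gamma_1$, return along $u=\cos\phi\,e_1+\sin\phi\,e_3$. Here $\|g\|=\frac32\sin2\phi$. Use $\phi_\tau=-(\|g\|-\tilde\beta)/\gamma_1$, where $\tilde\beta=\beta_0$ if $\|g\|>1$ and $\tilde\beta=-\beta_0$ otherwise. Then $\|b\|=\beta_0/\gamma_1$.
4. At $u=e_1$, increase $\gamma$ to $\gamma_2$ with $\gamma_\tau=\gamma^{-2}$, and rest for time $T$. Then return to $\gamma=\frac1{10}$ with $\gamma_\tau=-(\gamma^{-1}-\gamma)^2/4$.

For fixed $\beta_0$ and small $\gamma_1$, condition (19) holds in all four phases. The third phase contributes at most
$$\gamma_1^{-2}\int_0^{\pi/2}\frac{1-\tilde\beta\|g\|}{\|g\|-\tilde\beta}\,d\phi$$
to $\oint\alpha_1$. As $\beta_0\to1$, the integrand stays bounded, and tends to $-1$ where $\|g\|>1$ and to $1$ elsewhere. The integral therefore tends to $2\arcsin\frac23-\frac\pi2<0$. Fix $\beta_0$ for which it is negative.

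Excluding the rest period, we then have
$$\int\alpha_1\le-c\gamma_1^{-2}+O(|\ln\gamma_1|),\qquad \int\alpha_2\le C\gamma_1^{-2}+O(1),$$
where $c$ and $C$ do not depend on $\gamma_2$. During the rest period, $\alpha_1=\gamma_2^{-3}-\gamma_2$ and $\alpha_2\le-6$. Choose $T=C\gamma_1^{-2}$, and fix $\gamma_2$ so close to $1$ that $C(\gamma_2^{-3}-\gamma_2)<c/2$. For small $\gamma_1$, both integrals over the whole loop are negative.

For all sufficiently small $\mu$, the periodic solution is therefore exponentially stable. It attracts an open set of initial conditions, which gives $\Gamma_\infty>\theta_-=\Gamma_0$ for $\delta=\max\|w\|$. ∎
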